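# Quotients of finite localities by a fixed-point argument

Claude

*Autonomous unpublished manuscript*

## Introduction

A locality $(\mathcal L,\Delta,S)$ is a finite set with a partly defined multiplication, modelled on the set of elements $g$ of a finite group for which $S\cap S^g$ is large, $S$ being a Sylow $p$-subgroup. Chermak introduced localities in [Ch1] and developed their basic theory in [Ch2]. The main theorem of [Ch2] is that they have quotients: the maximal cosets of a partial normal subgroup $\mathcal N$ partition $\mathcal L$ and form a locality $\mathcal L/\mathcal N$, so that the partial normal subgroups are exactly the kernels of projections. That paper also proves a theorem on products of partial normal subgroups, from which Henke [He] removed an extra hypothesis. We give a simpler proof of the quotient theorem, and of the product theorem in Henke's form, starting from the axioms.

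The proof in [Ch2] first develops a Sylow theory for localities (2.10 and 2.11 there) and a relation $\uparrow$ on pairs consisting of an element and a subgroup. An argument by extremal counterexample shows that $\uparrow$-maximal elements normalize $T=S\cap\mathcal N$ (3.9). Another, in two cases, gives Stellmacher's splitting lemma (3.12). A further argument, using the auxiliary locality $\mathcal NS$, is needed to see that the quotient is a locality (4.1–4.3). Products require one more extremal argument (5.2), on which [He] builds.

Here all of these are replaced by one count modulo $p$. The group $S\times S$ acts on $\mathcal L$ by left and right multiplication, and the subgroup $S_g$ of elements that $g$ conjugates into $S$ is the first projection of the stabilizer of $g$. To find an element $g$ with $S_g$ large, one therefore looks for a fixed point. Now for an object $P\le S_f$, the elements $g\in f\mathcal N$ with $P\le S_g$ make up a number of cosets $gT$ which is prime to $p$. Any subgroup of $S\times S$ preserving this set must fix one of those cosets. This observation and one short induction yield everything else. We need no Sylow theory for localities, no relation $\uparrow$, and no auxiliary locality.

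Section 1 derives the elementary facts from the definitions. Section 2 contains the count (2.3), the fixed point (2.4) and the induction (2.6). The Frattini lemma, the splitting lemma and the partition into maximal cosets follow in section 3. Section 4 proves the quotient theorem (4.2 and 4.3) and the first isomorphism theorem. It also shows that the maximal cosets of the kernel are the non-empty fibers of every homomorphism defined on a locality, whether or not it is a projection. Section 5 uses that fact to treat products.

The definitions and main statements are those of Chermak, Stellmacher and Henke, and the formal deductions in 3.6, 4.4 and 4.5 are close to those in [Ch2]. The two-sided action of $S$ appears in [Ch2, 2.9] and, for linking systems, in work of Gelvin and Reeh [GR]. The identity in 1.5(c) is taken from Stellmacher's proof of [Ch2, 2.6]. Counting fixed points on a biset in order to extend morphisms is the method by which Puig [Pu, 21.9] and Ragnarsson and Stancu [RS, §6] prove that a fusion system with a characteristic biset is saturated. The induction in 2.6 follows the pattern of Newman's diamond lemma [Ne], and the idea of working modulo $\mathcal M\cap\mathcal N$ in section 5 is Henke's. No result from these sources is assumed.

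Mappings are written on the right, and $x^g=g^{-1}xg$. From finite group theory we use Sylow's theorem, the congruence for fixed points of a $p$-group, and the fact that a proper subgroup of a $p$-group is properly contained in its normalizer.

## Section 1: Partial groups and localities

Write $\mathbf W(X)$ for the set of words in a set $X$, and $\circ$ for concatenation. A map $\beta$ of sets induces a map $\beta^*$ of words.

**Definition 1.1.** A *partial group* is a non-empty set $\mathcal L$ with a subset $\mathbf D\subseteq\mathbf W(\mathcal L)$, a map $\Pi:\mathbf D\to\mathcal L$, and an involutory bijection $g\mapsto g^{-1}$, subject to the following conditions. Here $\mathbf 1=\Pi(\emptyset)$ and $(g_1,\dots,g_n)^{-1}=(g_n^{-1},\dots,g_1^{-1})$.

1. $\mathcal L\subseteq\mathbf D$, and $u\circ v\in\mathbf D$ implies $u,v\in\mathbf D$.
2. $\Pi(g)=g$ for $g\in\mathcal L$.
3. If $u\circ v\circ w\in\mathbf D$, then $u\circ(\Pi(v))\circ w\in\mathbf D$, and the two words have the same image under $\Pi$.
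4. If $w\in\mathbf D$, then $w^{-1}\circ w\in\mathbf D$ and $\Pi(w^{-1}\circ w)=\mathbf 1$.

We write $g_1\cdots g_n$ for $\Pi(g_1,\dots,g_n)$. By (3), a word in $\mathbf D$ may be evaluated with any bracketing. An equation involving a product, or a conjugate $x^g=\Pi(g^{-1},x,g)$, includes the assertion that it is defined. The notation $X^g$ presumes that $x^g$ is defined for every $x\in X$. A product of sets, such as $XY$ or $gX$, consists of those products which are defined.

**Lemma 1.2.** *In any partial group:*

(a) $g\mathbf 1=\mathbf 1g=g$.

(b) *If $fg=h$, then $g=f^{-1}h$ and $f=hg^{-1}$.*

(c) *If $w\in\mathbf D$, then $\Pi(w^{-1})=\Pi(w)^{-1}$.*

(d) *If $x^g=y$, then $xg=gy$ and $y^{g^{-1}}=x$.*

*Proof.* Point (a) is 1.1(3) with $v$ empty. By 1.1(4) and 1.1(1), $\mathbf D$ is closed under inversion, and $u\circ v\in\mathbf D$ implies that $u^{-1}\circ u\circ v$ and $u\circ v\circ v^{-1}$ are in $\mathbf D$. Evaluating $(f^{-1},f,g)$ and $(f,g,g^{-1})$ in two ways gives (b). Applying (b) to $\Pi(w^{-1})\Pi(w)=\mathbf 1$ gives (c). For (d), evaluate $(g,g^{-1},x,g)$ and $(g,g^{-1},x,g,g^{-1})$. ∎

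**Definition 1.3.** A *partial subgroup* of $\mathcal L$ is a non-empty subset $\mathcal H$ closed under inversion and under all defined products. It is a *subgroup* if $\mathbf W(\mathcal H)\subseteq\mathbf D$, and it is then a group in the usual sense. It is a *partial normal subgroup*, written $\mathcal H\trianglelefteq\mathcal L$, if it contains every defined conjugate $x^g$ with $x\in\mathcal H$ and $g\in\mathcal L$.

A map $\beta:\mathcal L\to\mathcal L'$ of partial groups is a *homomorphism* if $\mathbf D\beta^*\subseteq\mathbf D'$ and $\Pi'(w\beta^*)=\Pi(w)\beta$ for all $w\in\mathbf D$. It is a *projection* if moreover $\mathbf D\beta^*=\mathbf D'$. An *isomorphism* is a bijective projection.

A homomorphism preserves $\mathbf 1$, and it preserves inverses by 1.2(b). It follows that preimages of partial subgroups, or of partial normal subgroups, are of the same kind. In particular $\operatorname{Ker}(\beta)$, the preimage of the identity, is a partial normal subgroup. Each subgroup of $\mathcal L$ is mapped onto a subgroup of $\mathcal L'$ by a homomorphism of groups. A projection is surjective, as one sees from words of length 1.

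**Definition 1.4.** Let $\mathcal L$ be a finite partial group, let $S$ be maximal under inclusion among its $p$-subgroups, and let $\Delta$ be a set of subgroups of $S$, called *objects*, with $S\in\Delta$. Then $(\mathcal L,\Delta,S)$ is a *locality* if the following hold.

(O1) A word $w=(g_1,\dots,g_n)$ is in $\mathbf D$ if and only if there are objects $P_0,\dots,P_n$ with $(P_{i-1})^{g_i}=P_i$ for all $i$. We then say that $w\in\mathbf D$ *via* $P_0$.

(O2) If $P\in\Delta$ and $P^g$ is a subgroup of $S$, then every subgroup of $S$ containing $P^g$ is an object.

From now on $(\mathcal L,\Delta,S)$ is a locality. For a word $w$, let $S_w$ be the set of $s\in S$ whose successive conjugates by the entries of $w$ are all defined and lie in $S$. In particular $S_g=\{s\in S\mid s^g\in S\}$. Set
$$N_{\mathcal L}(P,Q)=\{g\mid P^g\subseteq Q\},\qquad N_{\mathcal L}(P)=\{g\mid P^g=P\}.$$

**Lemma 1.5.** *Let $g\in\mathcal L$, let $s,s'\in S$, and let $w\in\mathbf W(\mathcal L)$.*

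(a) *$N_{\mathcal L}(P)$ is a subgroup of $\mathcal L$ for each object $P$.*

(b) *The formula $g\cdot(s,s')=s^{-1}gs'$ defines an action of $S\times S$ on $\mathcal L$.*

(c) *$s^g=s'$ if and only if $s^{-1}gs'=g$.*

(d) *$S_g$ is an object, conjugation by $g$ is an isomorphism $S_g\to S_{g^{-1}}$, and $S_{s^{-1}gs'}=(S_g)^s$.*

(e) *$S_w$ is a subgroup of $S$, of the same order as $S_{w^{-1}}$. We have $w\in\mathbf D$ if and only if $S_w\in\Delta$. In that case $w\in\mathbf D$ via any object contained in $S_w$, and conjugation by $\Pi(w)$ agrees on $S_w$ with successive conjugation by the entries of $w$. In particular $S_w\le S_{\Pi(w)}$.*

*Proof.* Let $w\in\mathbf D$, with objects $P_0,\dots,P_n$ as in (O1), and let $x\in P_0$. Then $w^{-1}\circ(x)\circ w\in\mathbf D$ via $P_n$, by 1.2(d). Bracketing this word in two ways gives:

(1) On $P_0$, conjugation by $\Pi(w)$ agrees with successive conjugation by the entries of $w$.

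Every word in $N_{\mathcal L}(P)$ is in $\mathbf D$ via $P$, so (1) and 1.2(d) give (a).

By (O1) there is an object $X$ with $X^g\in\Delta$. By (O2), conjugates of objects under $S$ are objects. Hence $u\circ(g)\circ v\in\mathbf D$ for all $u,v\in\mathbf W(S)$, and (b) follows from 1.1(3).

If $s^g=s'$, then $sg=gs'$, and so $s^{-1}gs'=g$. Conversely, suppose that $s^{-1}gs'=g$. Then $(X^s)^g=(X^g)^{s'}$ by (1), so $(g^{-1},s,g)\in\mathbf D$ via $X^g$. Its product is $g^{-1}(sg)=g^{-1}(gs')=s'$. This proves (c).

By (c), the graph of the conjugation map $S_g\to S$ is the stabilizer of $g$ in $S\times S$. So $S_g$ is a subgroup and the map is a homomorphism, which by 1.2(d) is an isomorphism onto $S_{g^{-1}}$. As $X\le S_g$, we have $S_g\in\Delta$. The stabilizer of $g\cdot(s,s')$ is the conjugate by $(s,s')$ of that of $g$, and (d) follows.

By (d), $S_w$ is a subgroup, and the successive conjugations carry it isomorphically onto subgroups of $S$, ending with $S_{w^{-1}}$. The rest of (e) follows from (O1), (O2) and (1). ∎

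## Section 2: A fixed-point lemma

In this section and the next, $\mathcal N$ is a partial normal subgroup of $\mathcal L$ and $T=S\cap\mathcal N$. Normality gives $T^g=T$ whenever $T\le S_g$. In particular $T\trianglelefteq S$.

**Definition 2.1.** Write $g\sim f$ if $g\in f\mathcal N$. For an object $P\le S_f$, the *$P$-class* of $f$ is
$$[f]_P=\{g\in\mathcal L\mid g\sim f,\ P\le S_g\}.$$

By 1.2(b), $g\sim f$ means that $f^{-1}g$ is defined and lies in $\mathcal N$. The relation $\sim$ is therefore reflexive and symmetric. Since $S_{(f^{-1},g)}=(S_f\cap S_g)^f$, the product $f^{-1}g$ is defined if and only if $S_f\cap S_g$ is an object.

**Lemma 2.2.**

(a) *If $f\sim g\sim h$ and $S_f\cap S_g\cap S_h\in\Delta$, then $f\sim h$. Thus, for each object $P$, the $P$-classes partition the set $\{g\mid P\le S_g\}$.*

(b) *The action of $S\times S$ preserves $\sim$.*

(c) *If $x\in\mathcal N$ and $s\in S_x$, then $s^x\in sT$. Hence $P^xT=PT$ for all $P\le S_x$.*

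*Proof.* (a) The word $(f^{-1},g,g^{-1},h)$ is in $\mathbf D$ via $(S_f\cap S_g\cap S_h)^f$, so $f^{-1}h=(f^{-1}g)(g^{-1}h)\in\mathcal N$.

(b) Let $f\sim g$ and $s,s'\in S$. The word $(s'^{-1},f^{-1},s,s^{-1},g,s')$ is in $\mathbf D$ via $((S_f\cap S_g)^f)^{s'}$. So $(s^{-1}fs')^{-1}(s^{-1}gs')=(f^{-1}g)^{s'}\in\mathcal N$.

(c) By 1.5(c), $x=s^{-1}x\,s^x=x^s(s^{-1}s^x)$. Hence $s^{-1}s^x=(x^s)^{-1}x\in S\cap\mathcal N$. ∎

The sets $gT$ are the orbits of the normal subgroup $1\times T$ of $S\times S$, so they are permuted by $S\times S$. Each has $|T|$ elements, by 1.2(b). If $X$ is a union of such sets, write $X/T$ for the collection of those it contains. This applies to $\mathcal N$, and also to every $P$-class, since $gt\sim g$ and $S_{gt}=S_g$ for $t\in T$.

**Lemma 2.3 (Counting Lemma).** *If $P$ is an object and $X$ is a $P$-class, then $|X/T|$ is prime to $p$.*

*Proof.* Let $X=[f]_P$. By 1.5(e), the maps $x\mapsto fx$ and $g\mapsto f^{-1}g$ are mutually inverse bijections between $[\mathbf 1]_{P^f}$ and $X$. So we may assume that
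$$X=[\mathbf 1]_P=\{x\in\mathcal N\mid P\le S_x\}.$$

Let $S$ act on $\mathcal N/T$ by conjugation, that is, through the diagonal of $S\times S$. An element $s$ fixes $xT$ if and only if $s^{-1}xs'=x$ for some $s'\in sT$. By 1.5(c) and 2.2(c), this holds if and only if $s\in S_x$. Thus $[\mathbf 1]_P/T$ is the set of fixed points of $P$, and likewise for $S$. Therefore
$$|[\mathbf 1]_P/T|\equiv|\mathcal N/T|\equiv|[\mathbf 1]_S/T|\pmod p.$$
Now $[\mathbf 1]_S=\mathcal N\cap N_{\mathcal L}(S)$ is a normal subgroup of the finite group $N_{\mathcal L}(S)$, of which $S$ is a Sylow $p$-subgroup. So $T$ is a Sylow $p$-subgroup of $[\mathbf 1]_S$, and the last number is prime to $p$. ∎

**Lemma 2.4 (Fixed Point Lemma).** *Let $P$ be an object and $X$ a $P$-class. There exists $h\in X$ such that $S_h$ contains every $s\in N_S(P)$ satisfying*
$$s^{-1}gs'\sim g\quad\text{for some }g\in X\text{ and some }s'\in S.\tag{$*$}$$
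*In particular, $N_{S_g}(P)\le S_h$ for all $g\in X$.*

*Proof.* By 1.5(d) and 2.2(b), the group $N_S(P)\times S$ permutes the $P$-classes. Let $A$ be the stabilizer of $X$. As $A$ is a $p$-group, it fixes some $hT\in X/T$, by 2.3. If $s\in N_S(P)$ satisfies $(*)$, then $(s,s')\in A$. So $s^{-1}h(s't)=h$ for some $t\in T$, and $s\in S_h$ by 1.5(c). For the last assertion, take $s'=s^g$. ∎

**Definition 2.5.** An element $f$ is *$\mathcal N$-maximal* if there is no $g\in f\mathcal N$ such that $S_g$ properly contains $S_f$.

**Proposition 2.6.** *Let $f$ be $\mathcal N$-maximal.*

(a) *$S_g\le S_f$ for all $g\in f\mathcal N$.*

(b) *If $s\in N_S(S_f)$, and $s^{-1}fs'\sim f$ for some $s'\in S$, then $s\in S_f$.*

(c) *$T\le S_f$, and so $f\in N_{\mathcal L}(T)$.*

*Proof.* (a) We use downward induction on the order of the object $P=S_f\cap S_g$. Apply 2.4 to $[f]_P$, obtaining $h\in f\mathcal N$ such that $S_h$ contains both $N_{S_f}(P)$ and $N_{S_g}(P)$. If $P=S_f$, then $S_h=S_f$ because $f$ is $\mathcal N$-maximal. If $P<S_f$, then $P<N_{S_f}(P)\le S_f\cap S_h$, and $S_h\le S_f$ by induction. In either case
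$$N_{S_g}(P)\le S_h\cap S_g\le S_f\cap S_g=P.$$
Hence $S_g=P\le S_f$.

(b) Apply 2.4 to $[f]_P$ with $P=S_f$. Then $s\in S_h=S_f$.

(c) Set $P=S_f$ and let $t\in N_T(P)$. The word $(f^{-1},t^{-1},f)$ is in $\mathbf D$ via $P^f$, and its product is in $\mathcal N$. So $t^{-1}f\sim f$, and $t\in P$ by (b). Thus $N_{PT}(P)=PN_T(P)=P$, whence $PT=P$. ∎

## Section 3: Maximal cosets

A *coset* of $\mathcal N$ is a set $\mathcal Ng$. It is a *maximal coset* if no other coset contains it. Let $\approx$ be the equivalence relation generated by $\sim$.

**Proposition 3.1.** *Let $C$ be a class of $\approx$.*

(a) *The $\mathcal N$-maximal elements of $C$ are those $f\in C$ for which $|S_f|$ is largest.*

(b) *For any such $f$ we have $C=f\mathcal N=\mathcal Nf=\mathcal Nf\mathcal N$. Moreover $C^{-1}$ is a class, and $f^{-1}$ is $\mathcal N$-maximal.*

(c) *The classes of $\approx$ are the maximal cosets of $\mathcal N$. In particular, the maximal cosets partition $\mathcal L$.*

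*Proof.* An element of $C$ with $|S_f|$ largest is plainly $\mathcal N$-maximal. Now let $f$ be any $\mathcal N$-maximal element of $C$. If $h\sim g\in f\mathcal N$, then the object $S_g\cap S_h$ lies in $S_f$ by 2.6(a), and so $h\in f\mathcal N$ by 2.2(a). Thus $C=f\mathcal N$, and (a) follows from 2.6(a). We next show:

(1) If $g\in C$, $x\in\mathcal N$ and $(x,g)\in\mathbf D$, then $x^f$ is defined and $xg\in C$.

Set $P=S_{(x,g)}$. Then $P^x\le S_g\le S_f$, so $P\le P^xT\le S_f$ by 2.2(c) and 2.6(c). Hence $(f^{-1},x,f,f^{-1},g)\in\mathbf D$ via $P^f$. This gives $f^{-1}(xg)=x^f(f^{-1}g)\in\mathcal N$, proving (1).

Each class is therefore closed under multiplication by $\mathcal N$ on either side, and so $C=\mathcal Nf\mathcal N$. Since $(gx)^{-1}=x^{-1}g^{-1}$, inversion preserves $\approx$, and $C^{-1}$ is a class. As $|S_{g^{-1}}|=|S_g|$ for all $g$, point (a) shows that $f^{-1}$ is $\mathcal N$-maximal. Then $C=(f^{-1}\mathcal N)^{-1}=\mathcal Nf$, and (b) holds. Every class is a coset and every coset lies in a class, which gives (c). ∎

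**Corollary 3.2 (Frattini Lemma).** *Let $\Lambda$ be the set of $\mathcal N$-maximal elements. Then $\mathcal L=\mathcal N\Lambda=\Lambda\mathcal N$, and hence $\mathcal L=\mathcal NN_{\mathcal L}(T)=N_{\mathcal L}(T)\mathcal N$.*

*Proof.* Combine 3.1 with 2.6(c). ∎

**Corollary 3.3 (Splitting Lemma).** *Let $f$ be $\mathcal N$-maximal and let $x\in\mathcal N$.*

(a) *If $(f,x)\in\mathbf D$, then $S_{fx}=S_{(f,x)}$.*

(b) *If $(x,f)\in\mathbf D$, then $S_{(x,f)}=S_{xf}=S_{(f,x^f)}$.*

*Proof.* (a) Set $g=fx$. Since $S_g\le S_f$, we have $(S_g)^f=S_{(f^{-1},g)}\le S_x$. Thus $S_g\le S_{(f,x)}$, and the reverse inclusion is 1.5(e).

(b) Applying (a) to $(f^{-1},x^{-1})$ gives $|S_{xf}|=|S_{(x,f)}|$, so these groups are equal by 1.5(e). By (1) in the proof of 3.1, $x^f$ is defined. Then $xf=fx^f$, and (a) gives the second equality. ∎

**Remark 3.4.** The $\mathcal N$-maximal elements are the $\uparrow$-maximal elements of [Ch2, 3.6], so our statements agree with those made there. For objects $P\le S_f$ and $Q\le S_g$, the relation $(f,P)\uparrow(g,Q)$ means that $xg=fy$ for some $x,y\in\mathcal N$ with $P^x\le Q$ and $(P^f)^y\le Q^g$. The element $f$ is $\uparrow$-maximal if $(f,S_f)\uparrow(g,Q)$ forces $|Q|=|S_f|$.

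If $f$ is $\mathcal N$-maximal and $(f,S_f)\uparrow(g,Q)$, then $g\approx f$ by 3.1, so $|S_f|\le|Q|\le|S_g|\le|S_f|$. If $f$ is not $\mathcal N$-maximal, choose $g\in f\mathcal N$ with $S_f<S_g$. Then $(f,S_f)\uparrow(g,S_g)$, with $x=\mathbf 1$ and $y=f^{-1}g$.

**Lemma 3.5.** *Let $u=(g_1,\dots,g_n)\in\mathbf D$, and let $v=(f_1,\dots,f_n)$, where $f_i$ is $\mathcal N$-maximal and $f_i\approx g_i$. Then $S_uT\le S_v$, $v\in\mathbf D$, and $\Pi(u)\sim\Pi(v)$.*

*Proof.* Set $P_0=S_u$ and $P_i=(P_{i-1})^{g_i}$. Write $g_i=f_iy_i$ with $y_i\in\mathcal N$. By 3.3(a), $P_i=((P_{i-1})^{f_i})^{y_i}$, so 2.2(c) and 2.6(c) give $P_iT=(P_{i-1}T)^{f_i}$. Thus $v\in\mathbf D$ via $P_0T$, and $v^{-1}\circ u\in\mathbf D$ via $(P_0)^{\Pi(v)}$.

Evaluate the latter word from the middle outwards, setting $x_0=\mathbf 1$ and $x_i=f_i^{-1}(x_{i-1}g_i)$. If $x_{i-1}\in\mathcal N$, then $x_{i-1}g_i\in f_i\mathcal N$ by 3.1, and so $x_i\in\mathcal N$. Hence $\Pi(v)^{-1}\Pi(u)=x_n\in\mathcal N$. ∎

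Let $\mathcal L/\mathcal N$ be the set of maximal cosets, and let $\rho:\mathcal L\to\mathcal L/\mathcal N$ send each element to the maximal coset containing it.

**Proposition 3.6.** *There is a unique partial group structure on $\mathcal L/\mathcal N$ for which $\rho$ is a projection. The kernel of $\rho$ is $\mathcal N$.*

*Proof.* The structure is forced: the domain is $\mathbf D\rho^*$, the product is $u\rho^*\mapsto\Pi(u)\rho$ for $u\in\mathbf D$, and the inversion is $C\mapsto C^{-1}$. The product is well defined by 3.5, because two words of $\mathbf D$ with the same image may be compared with the same $v$. Each axiom in 1.1 is inherited, on lifting the word it concerns to a word in $\mathbf D$. Since $S_{\mathbf 1}=S$, the element $\mathbf 1$ is $\mathcal N$-maximal, and its class is $\mathcal N$. ∎

## Section 4: Quotient localities

We first show that any homomorphism detects the groups $S_f$ for maximal $f$.

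**Lemma 4.1.** *Let $\beta$ be a homomorphism from $\mathcal L$ to a partial group, set $\mathcal N=\operatorname{Ker}(\beta)$, and let $f$ be $\mathcal N$-maximal.*

(a) $S_f=\{s\in S\mid(s^{-1}fs')\beta=f\beta\text{ for some }s'\in S\}$.

(b) *The fiber of $\beta$ containing $f$ is $f\mathcal N$.*

*Proof.* Let $F$ be that fiber, so that $f\mathcal N\subseteq F$. If $g\in F$ and $f^{-1}g$ is defined, then $f^{-1}g$ lies in the kernel. Thus:

(1) If $g\in F$ and $S_f\cap S_g\in\Delta$, then $g\sim f$.

As $\beta$ is a homomorphism, $S\times S$ permutes its fibers. The set $R$ on the right of (a) is the first projection of the stabilizer of $F$. So $R$ is a subgroup, and by 1.5(c) it contains $S_g$ for every $g\in F$.

Let $s\in N_R(S_f)$, and choose $s'$ with $g=s^{-1}fs'\in F$. Then $S_g=S_f$ by 1.5(d), so $g\sim f$ by (1), and $s\in S_f$ by 2.6(b). Hence $R=S_f$, which is (a). Now $S_g\le S_f$ for every $g\in F$, and (1) gives (b). ∎

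**Theorem 4.2.** *Let $\beta:\mathcal L\to\overline{\mathcal L}$ be a projection onto a partial group, and denote images under $\beta$ by bars. Set $\mathcal N=\operatorname{Ker}(\beta)$, $T=S\cap\mathcal N$, and $\overline\Delta=\{\overline P\mid P\in\Delta\}$. Then $(\overline{\mathcal L},\overline\Delta,\overline S)$ is a locality, and the following hold.*

(a) *The fibers of $\beta$ are the maximal cosets of $\mathcal N$.*

(b) *Every word in $\overline{\mathcal L}$ is the image of a word $w$ with $\mathcal N$-maximal entries. For any such $w$, we have $w\in\mathbf D$ if and only if $\overline w\in\overline{\mathbf D}$.*

(c) *If $P$ and $Q$ are objects containing $T$, then $\beta$ maps $N_{\mathcal L}(P,Q)$ onto $N_{\overline{\mathcal L}}(\overline P,\overline Q)$. For $P=Q$ this map is a homomorphism of groups.*

(d) *$\beta$ is an isomorphism if and only if $\mathcal N=\mathbf 1$.*

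(e) *$\overline{S_f}=\overline S_{\overline f}$ for every $\mathcal N$-maximal $f$.*

*Proof.* Point (a) is 4.1(b) together with 3.1, and (d) follows from it. Point (b) follows from (a) and 3.5, since $\overline{\mathbf D}=\mathbf D\beta^*$.

Let $f$ be $\mathcal N$-maximal, let $s,s'\in S$, and suppose that $\overline s^{\,\overline f}=\overline{s'}$. Then $\overline s\,\overline f=\overline f\,\overline{s'}$ by 1.2(d). So $(s^{-1}fs')\beta=f\beta$, and $s\in S_f$ by 4.1(a). This proves $\overline S_{\overline f}\subseteq\overline{S_f}$, and the reverse inclusion in (e) is clear. Since $S\to\overline S$ is a homomorphism of groups with kernel $T$, it also proves:

(1) Let $f$ be $\mathcal N$-maximal, let $P\le S$, and let $T\le Q\le S$. If $\overline P^{\,\overline f}\subseteq\overline Q$, then $P\le S_f$ and $P^f\le Q$.

Every element of $\overline{\mathcal L}$ has an $\mathcal N$-maximal preimage, so (1) gives (c).

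We now check Definition 1.4. Each word in $\overline{\mathbf D}$ is the image of a word in $\mathbf D$, and so has a chain of members of $\overline\Delta$ as in (O1). Conversely, let $\overline w$ have such a chain $\overline P_0,\dots,\overline P_n$. We may take each $P_i$ to be an object containing $T$, and the entries $f_i$ of $w$ to be $\mathcal N$-maximal. By (1), $(P_{i-1})^{f_i}\le P_i$ for all $i$. So $P_0\le S_w$, whence $w\in\mathbf D$ and $\overline w\in\overline{\mathbf D}$. Thus (O1) holds.

For (O2), suppose that $\overline P^{\,\overline f}\le\overline Q\le\overline S$ with $P\in\Delta$. We may take $f$ to be $\mathcal N$-maximal and $T\le Q\le S$. Then $P^f\le Q$ by (1), so $Q\in\Delta$ and $\overline Q\in\overline\Delta$.

Finally, by (c), the $p$-group $\overline S$ is a Sylow subgroup of the group $N_{\overline{\mathcal L}}(\overline S)$. If $B$ is a $p$-subgroup of $\overline{\mathcal L}$ containing $\overline S$, it follows that $N_B(\overline S)=\overline S$, and so $B=\overline S$. ∎

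**Corollary 4.3 (Quotient Theorem).** *Let $\mathcal N\trianglelefteq\mathcal L$. Then $(\mathcal L/\mathcal N,\{P\rho\mid P\in\Delta\},S\rho)$ is a locality, and $\rho$ is a projection with kernel $\mathcal N$. Thus the partial normal subgroups of $\mathcal L$ are exactly the kernels of its projections onto localities.*

*Proof.* Apply 4.2 to the projection given by 3.6. ∎

**Theorem 4.4 (First Isomorphism Theorem).** *Let $\beta:\mathcal L\to\mathcal L'$ be a projection, and let $\mathcal N\trianglelefteq\mathcal L$ be contained in $\operatorname{Ker}(\beta)$. There is a unique map $\gamma:\mathcal L/\mathcal N\to\mathcal L'$ with $\rho\circ\gamma=\beta$. It is a projection, and it is an isomorphism if and only if $\mathcal N=\operatorname{Ker}(\beta)$.*

*Proof.* The map $\beta$ is constant on cosets of $\mathcal N$, so $\gamma$ exists and is unique. The domain of $\mathcal L/\mathcal N$ is $\mathbf D\rho^*$, and $\gamma^*$ maps it onto $\mathbf D\beta^*=\mathbf D'$. For $w\in\mathbf D$ we have $\Pi'(w\rho^*\gamma^*)=\Pi(w)\beta=(\Pi(w)\rho)\gamma$. So $\gamma$ is a projection. Its kernel is $\operatorname{Ker}(\beta)\rho$, and the last assertion follows from 4.2(d), applied to the locality $\mathcal L/\mathcal N$. ∎

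**Proposition 4.5.** *Let $\mathcal N\trianglelefteq\mathcal L$, and let $\mathcal H$ be a partial subgroup of $\mathcal L$.*

(a) *Suppose that each element of $\mathcal H\rho$ has an $\mathcal N$-maximal preimage in $\mathcal H$. Then $\mathcal H\rho$ is a partial subgroup of $\mathcal L/\mathcal N$, and it is normal if $\mathcal H$ is.*

(b) *If $\mathcal N\subseteq\mathcal H$, then $\mathcal H$ is a union of maximal cosets of $\mathcal N$. Consequently $\rho$ induces a bijection from the partial subgroups containing $\mathcal N$ to the partial subgroups of $\mathcal L/\mathcal N$, preserving normality in both directions.*

*Proof.* (a) The set $\mathcal H\rho$ is closed under inversion. A word in $\mathcal H\rho$ whose product is defined lifts to a word in $\mathcal N$-maximal elements of $\mathcal H$. The lift is in $\mathbf D$ by 4.2(b), so the product lies in $\mathcal H\rho$. In the same way, a defined conjugate of an element of $\mathcal H\rho$ lifts to a word $(g^{-1},h,g)\in\mathbf D$ with $h\in\mathcal H$; here we use that $g^{-1}$ is $\mathcal N$-maximal when $g$ is.

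(b) If $g\sim h\in\mathcal H$, then $g\in h\mathcal N\subseteq\mathcal H$. So $\mathcal H$ is a union of classes of $\approx$, and (a) applies to it. The inverse bijection is given by taking preimages. ∎

## Section 5: Products of partial normal subgroups

The following is [He, Theorem 1]. It contains [Ch2, 5.1 and 5.2], where it is assumed in addition that $\mathcal M$ normalizes $V$ and $\mathcal N$ normalizes $U$.

**Theorem 5.1.** *Let $\mathcal M,\mathcal N\trianglelefteq\mathcal L$, and set $U=S\cap\mathcal M$ and $V=S\cap\mathcal N$. Then $\mathcal{MN}=\mathcal{NM}\trianglelefteq\mathcal L$ and $S\cap\mathcal{MN}=UV$. Moreover, each $g\in\mathcal{MN}$ can be written as $g=xy$ with $x\in\mathcal M$, $y\in\mathcal N$, and $S_g=S_{(x,y)}$.*

*Proof.* Let $\sigma:\mathcal L\to\mathcal L/\mathcal M$ and $\rho:\mathcal L\to\mathcal L/\mathcal N$ be the projections. Make $\mathcal L/\mathcal M\times\mathcal L/\mathcal N$ a partial group componentwise, a word being in the domain when both its components are. Then $g\mapsto(g\sigma,g\rho)$ is a homomorphism with kernel $\mathcal K=\mathcal M\cap\mathcal N$.

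By 4.5(b), $\mathcal M$ is a union of maximal cosets of $\mathcal K$. Since $\rho$ is constant on each of them, every element of $\mathcal M\rho$ has a $\mathcal K$-maximal preimage in $\mathcal M$. If $m\in\mathcal M$, $s\in S$ and $s'\in sU$, then $s^{-1}ms'$ and $m$ both lie in the kernel of $\sigma$. So 4.1(a), applied to $(\sigma,\rho)$, gives:

(1) Let $m\in\mathcal M$ be $\mathcal K$-maximal and let $s\in S$. If $(s^{-1}ms')\rho=m\rho$ for some $s'\in sU$, then $s\in S_m$.

We next show:

(2) $\mathcal M\rho\cap S\rho=U\rho$.

Let $m\rho=a\rho$, where $m\in\mathcal M$ is $\mathcal K$-maximal and $a\in S$. Set $P=S_m$. For $s\in U$ we have $s^a\in U=sU$ and $s^{-1}a\,s^a=a$, so (1) gives $U\le P$.

Let $H=\{x\in\mathcal M\mid P\le S_x\}$. By 2.2(c) for $\mathcal M$, each $x\in H$ satisfies $P^x\le PU=P$. So $H$ is the group $\mathcal M\cap N_{\mathcal L}(P)$. It contains $m$, and $U$ is a normal subgroup of it, of index prime to $p$ by 2.3 for $\mathcal M$. Hence $U\rho$ contains every $p$-element of the group $H\rho$. One such element is $m\rho=a\rho$. This proves (2), the reverse inclusion being clear.

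(3) Every $\mathcal K$-maximal element $m$ of $\mathcal M$ is $\mathcal N$-maximal.

Let $f$ be $\mathcal N$-maximal with $f\rho=m\rho$, so that $P=S_m\le S_f$. Let $s\in N_{S_f}(P)$. The word $(s^{-1},m^{-1},s,m)$ is in $\mathbf D$ via $(P^m)^s$. Its product $(m^{-1})^sm$ lies in $\mathcal M$, and has the same image under $\rho$ as the element $s^{-1}s^f$ of $S$. By (2), there is $s'\in sU$ with $s'\rho=(s^f)\rho$. Then
$$(s^{-1}ms')\rho=(s^{-1}f\,s^f)\rho=f\rho=m\rho,$$
and $s\in P$ by (1). Thus $N_{S_f}(P)=P$, so $S_m=S_f$, and (3) follows from 3.1(a).

By (3) and 4.5(a), $\mathcal M\rho\trianglelefteq\mathcal L/\mathcal N$. Its preimage $\mathcal H$ is then a partial normal subgroup of $\mathcal L$, and it contains $\mathcal{MN}$ and $\mathcal{NM}$. Also by (3), $\mathcal H$ is the union of the maximal cosets $x\mathcal N=\mathcal Nx$, where $x$ runs over the $\mathcal N$-maximal elements of $\mathcal M$. So $\mathcal H=\mathcal{MN}=\mathcal{NM}$, and 3.3(a) gives the required factorization of each $g\in\mathcal H$. Finally, $S\cap\mathcal H=UV$ by (2), since $V$ is the kernel of $\rho$ on $S$. ∎
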